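\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of Sharp Time Decay and Scattering for Neutral Relativistic Plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mattingly, Pankavich, and Ben-Artzi showed that neutral solutions of the relativistic Vlasov-Maxwell system can decay at every integer rate beyond the dispersive one. We give a short, self-contained proof. The solutions are constructed from $t=\infty$ by a single contraction, using advanced electromagnetic fields, and their decay follows by repeating one estimate that trades a derivative for a power of time. The same estimate yields the asymptotic profiles of small data solutions of the Cauchy problem. We also find the exact decay rates of the higher field derivatives, correcting an exponent in the original statement.
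\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ species of particles, with charges $e_\alpha\in\R$ and masses $m_\alpha>0$, which interact only through the electromagnetic field $F=(E,B)$ that they create. We set the speed of light to one, so that momentum $p\in\R^3$ corresponds to the velocity $v_\alpha(p)=p/\sqrt{m_\alpha^2+|p|^2}$. The distribution functions $f^\alpha(t,x,p)\ge0$ then obey the relativistic Vlasov-Maxwell system
\begin{equation}\tag{RVM}\label{RVM}
\left\{
\begin{aligned}
&\partial_tf^\alpha+v_\alpha\cdot\nabla_xf^\alpha+K^\alpha\cdot\nabla_pf^\alpha=0,\qquad K^\alpha=e_\alpha(E+v_\alpha\times B),\\
&\partial_tE=\nabla\times B-j,\qquad \partial_tB=-\nabla\times E,\qquad \nabla\cdot E=\rho,\qquad\nabla\cdot B=0,\\
&(\rho,j)=4\pi\sum_{\alpha=1}^N e_\alpha\int(1,v_\alpha)f^\alpha\,dp .
\end{aligned}\right.
\end{equation}
The plasma is neutral if the conserved charge $\mcM_{\rm net}=\sum_\alpha e_\alpha\iint f^\alpha\,dp\,dx$ is zero.

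Glassey and Strauss \cite{GS} constructed global solutions from small data. For these, $\rho$ and $j$ are $O(t^{-3})$, and $F$ is $O(t^{-2})$ well inside the light cone. Their modified scattering was established in \cite{Big1,PB}, and by a shorter argument in \cite{Breton}. Mattingly, Pankavich, and Ben-Artzi \cite{MPB}, following their work on the Vlasov-Poisson system \cite{MPBVP}, then showed that cancellation between species can improve both rates by any integer power of $t$. Their proof starts from the results just cited and carries out a nested induction over moments, field derivatives, and derivatives of $f^\alpha$. The solutions themselves are supplied by Bigorgne's scattering map \cite{Big2}.

Here we prove their existence theorem directly. The argument requires neither the small data theory, nor modified scattering for the Cauchy problem, nor the scattering map. One additional lemma gives their second theorem, on asymptotic profiles for the Cauchy problem.

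\subsection{Notation and Approach}\label{sec:notation}
We write $A\lesssim B$ if $A\le CB$ for all large $t$, and $A\sim B$ if $A\lesssim B\lesssim A$. The open ball of radius $r$ about $0\in\R^3$ is $\Gamma_r$, and $\|\cdot\|_k$ is the $W^{k,\infty}$ norm in all variables but time. The index $\alpha$ is often dropped.

It is convenient to use $v=v_\alpha(p)$ as a variable, so that $dp=m_\alpha^3(1-|v|^2)^{-5/2}dv$. With $\mathbb{A}_\alpha=\nabla v_\alpha$, the acceleration of a particle is
\[
\mathbb{A}_\alpha K^\alpha=a_\alpha(v)F:=\frac{e_\alpha}{m_\alpha}\sqrt{1-|v|^2}\,\big(E+v\times B-(v\cdot E)v\big).
\]
Define the translated distributions, their net charge, and the rescaled fields and sources by
\begin{gather*}
g^\alpha(t,y,v)=f^\alpha(t,y+tv,p),\qquad H=(1-|v|^2)^{-5/2}\sum_\alpha e_\alpha m_\alpha^3g^\alpha,\\
\Phi(t,q)=t^2F(t,tq),\qquad J(t,q)=t^3(\rho,j)(t,tq).
\end{gather*}
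The Vlasov equation becomes
\begin{equation}\label{eq:g}
\partial_tg+X\cdot(t^{-2}\nabla_v-t^{-1}\nabla_y)g=0,\qquad X(t,y,v)=a(v)\Phi(t,v+y/t),
\end{equation}
and the substitution $y=x-tv$ gives
\begin{equation}\label{eq:J}
J(t)=4\pi\av{(1,v)H(t)}_t,\qquad\text{where}\quad \av{W}_t(q):=\int W(y,q-y/t)\,dy .
\end{equation}

Every distribution below is supported in a set
\begin{equation}\label{eq:supp}
|v|\le\gamma_0,\qquad |x|\le L+\gamma_0t,\qquad\text{with }\gamma_0<1 .
\end{equation}
We therefore extend $g$ by zero, and cut off coefficients such as $a(v)$ outside a neighborhood of $\overline\Gamma_{\gamma_0}$ so that they belong to $C_c^\infty(\R^3)$. Two types of solution are treated together.
\begin{itemize}
\item[(A)] The field $F$ is the \emph{advanced field}, that is, the one derived from the potentials $\int(\rho,j)(t+|z|,x+z)\frac{dz}{4\pi|z|}$. We then take upper signs below, and set $\Omega=U=\R^3$.
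\item[(R)] The solution has compactly supported data $f^\alpha(0),F(0)$. We then take lower signs, fix any $\gamma\in(\gamma_0,1)$, and set $\Omega=\Gamma_\gamma$ and $U=\Gamma_\mcU$, where $\mcU=\frac12+\frac\gamma{1+\gamma}<1$.
\end{itemize}
Norms of rescaled fields are always taken over $q\in\Omega$. For $u\in U$ put
\[
\omega=\frac u{|u|},\qquad\lambda=1\pm|u|,\qquad q'=\frac{q+u}\lambda,\qquad d\mu=\frac{du}{|u|^2\lambda^3},\qquad
\kappa_\omega(v)=\frac{1-|v|^2}{(1\mp v\cdot\omega)^2}\,(\pm v-\omega,\ \omega\times v).
\]
Given limiting distributions $g_\infty^\alpha(y,v)$ with net charge $H_\infty$, and a smooth function $\eta(v)$, let
\[
\mcA_{\delta,\infty}(q)=\int(-y)^\delta H_\infty(y,q)\,dy,\qquad P_r[\eta]=\sum_{|\delta|=r}\frac1{\delta!}D^\delta\big(\eta\,\mcA_{\delta,\infty}\big).
\]
The asymptotic profiles of order $r\in\N_0$ are
\begin{equation}\label{eq:profiles}
J_r=(\rho_{r,\infty},j_{r,\infty})=4\pi P_r[(1,v)],\qquad
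\Phi_r(q)=(E_{r,\infty},B_{r,\infty})(q)=\int_U\lambda^{-r}P_r[\kappa_\omega](q')\,d\mu .
\end{equation}
For type (R) these are the profiles of \cite{MPB}, with the sign of the electric kernel as in \cite{GS2}.

The proof rests on two observations. First, for the advanced field the measure $\mu$ is finite on all of $\R^3$. Consequently $\Phi$ is bounded in $W^{k,\infty}(\R^3)$, with no loss of derivatives and no singularity on the light cone, and a contraction from $t=\infty$ gives all the derivative bounds at once. Second, the slowly decaying term in \eqref{eq:g} is essentially a $y$-divergence, which the average $\av{\cdot}_t$ makes smaller by a factor $t^{-1}$. A field $\Phi=O(t^{-r})$ thus perturbs the sources only by $O(t^{-r-1})$, so the solution decays exactly as fast as free transport predicts.

Several ingredients are borrowed. The moments $\mcA_{\delta,\infty}$, the Taylor expansion that produces them, the rescaled form of the Glassey-Strauss representation \cite{GS2}, and the idea of prescribing a limit with vanishing moments come from \cite{MPBVP,MPB}. Using advanced fields is the time reversal of Calogero's use of retarded fields \cite{Cal}, although he prescribes $f$ at $t=0$. The variables $(x/t,x-tv)$ of Section \ref{sec:construct} are those of the Vlasov-Poisson wave operator in \cite{FOPW}; see \cite{Big3,ST} for other constructions of that operator.

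\subsection{Previous Results}
The following theorem serves only to show that small data solutions satisfy the hypotheses of Theorem \ref{T2}.

\begin{theorem}[\cite{GS}]\label{T0}
For each $L>0$ there is $\epsilon_0>0$ such that the following holds. Let $0\le f^\alpha(0)\in C^1$ and $F(0)\in C^2$ be supported in $|x|,|p|\le L$, satisfy the two divergence constraints, and have norms at most $\epsilon_0$ in these spaces. Then \eqref{RVM} has a global $C^1$ solution with these data. It satisfies \eqref{eq:supp} and, for every $\gamma<1$,
\begin{equation}\label{eq:GS}
\sup_{|x|\le\gamma t}|F(t,x)|\lesssim t^{-2},\qquad\sup_{|x|\le\gamma t}|\nabla_xF(t,x)|\lesssim t^{-3}\ln t .
\end{equation}
\end{theorem}

\subsection{Main Results}
The masses and charges are arbitrary, except that charges of both signs must be present, as neutrality demands. The norm $\|\cdot\|_\infty$ is taken over the whole space.

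\begin{theorem}\label{T1}
For every $m\in\N_0$ there is a solution of \eqref{RVM} on $t>0$, of class $C^{m+9}$, such that each $f^\alpha$ is nonnegative and nontrivial, $\mcM_{\rm net}=0$, and
\begin{equation}\label{eq:rates}
\begin{gathered}
\|\rho(t)\|_\infty\sim\|j(t)\|_\infty\sim t^{-m-3},\\
\|\nabla_x^\ell E(t)\|_\infty\sim\|\nabla_x^\ell B(t)\|_\infty\sim t^{-m-2-\ell}\qquad(0\le\ell\le m+1).
\end{gathered}
\end{equation}
Moreover, the solution scatters to limits $f^\alpha_\infty\in C_c^\infty(\R^6)$. If $m=0$, then
\[
\sup_{x,p}\Big|f^\alpha\big(t,x+v_\alpha(p)t-\ln(t)\,\mathbb{A}_\alpha(p)K^\alpha_{0,\infty}(p),p\big)-f^\alpha_\infty(x,p)\Big|\lesssim t^{-1}\ln^2t,
\]
where $K^\alpha_{0,\infty}=e_\alpha\big(E_{0,\infty}(v_\alpha)+v_\alpha\times B_{0,\infty}(v_\alpha)\big)$. If $m\ge1$, then
\[
\sup_{x,p}\big|f^\alpha(t,x+v_\alpha(p)t,p)-f^\alpha_\infty(x,p)\big|\lesssim t^{-m}.
\]
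\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.5]{MPB}, with one necessary correction. That theorem asserts $\|\nabla_x^\ell F\|_\infty\sim t^{-m-3}$ for all $1\le\ell\le m$. Estimate \eqref{eq:rates} gives this for $\ell=1$, and a stronger upper bound for $\ell\ge2$. The asserted lower bound is false for $\ell=2$: by Lemma \ref{lem:no}, no solution with the other listed properties satisfies it. We also omit the factor $e_\alpha/m_\alpha$ printed there in front of $\mathbb{A}_\alpha K^\alpha_{0,\infty}$, since this product already contains the charge and the mass.
\end{remark}

\begin{theorem}\label{T2}
Let $n\in\N_0$ and $k\ge n+3$. Consider a global $C^k$ solution of \eqref{RVM} with compactly supported data which satisfies \eqref{eq:supp} and \eqref{eq:GS}. Suppose that
\begin{equation}\label{eq:vanish}
\lim_{t\to\infty}\int y^\delta H(t,y,v)\,dy=0\qquad\text{for all $v$ and all }|\delta|\le n .
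\end{equation}
Then $f^\alpha(t,x+v_\alpha(p)t,p)$ is bounded in $C^k(\R^6)$ and converges to some $f_\infty^\alpha\in C_c^k(\R^6)$. For every $\gamma\in(\gamma_0,1)$,
\begin{align*}
\sup_{x\in\R^3}\big|t^{n+4}(\rho,j)(t,x)-J_{n+1}(x/t)\big|&\lesssim t^{-1},\\
\sup_{|x|<\gamma t}\big|t^{n+3}F(t,x)-\Phi_{n+1}(x/t)\big|&\lesssim t^{-1},\\
\sup_{|x|<\gamma t}|\nabla_x^\ell F(t,x)|&\lesssim t^{-2-\min\{n+1+\ell,\,k\}}&&(\ell\le k),\\
\sup_{x,p}\big|\nabla_x^i\nabla_p^\ell\big[f^\alpha(t,x+v_\alpha(p)t,p)-f^\alpha_\infty(x,p)\big]\big|&\lesssim t^{-\min\{n+1,\,k-\ell\}}&&(i+\ell<k).
\end{align*}
\end{theorem}

\begin{remark}
The case $k=n+10$ gives \cite[Theorem 1.6]{MPB}, with two adjustments. The field estimates are restricted to $|x|<\gamma t$, where the field representation of \cite{MPB} holds; a vacuum wave shows that this restriction is needed. Also, the last rate for $\ell=0$ is $t^{-n-1}$, as in \cite{MPBVP}. The rate $t^{-n-2}$ printed in \cite{MPB} fails unless $J_{n+1}\equiv0$ (Remark \ref{rem:sharp}).
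\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:lemmas} contains three elementary lemmas, and Section \ref{sec:proofs} proves the theorems. Section \ref{sec:deriv} supplies the derivative bounds for the Cauchy problem, and the appendix justifies the two changes of exponent. Theorem \ref{T1} uses neither Section \ref{sec:deriv} nor the appendix.

\section{Lemmas}\label{sec:lemmas}

\subsection{Averages and Transport}

\begin{lemma}\label{lem:av}
Let $W(y,v)$ vanish for $|y|>Y$, and let $\ell,r\in\N_0$. Then $\|\av{W}_t\|_\ell\le CY^3\|W\|_\ell$, and
\begin{gather}
\av{\partial_{y_i}W}_t=t^{-1}\av{\partial_{v_i}W}_t,\label{eq:div}\\
\Big\|\av{W}_t-\sum_{|\delta|\le r}\frac{t^{-|\delta|}}{\delta!}D^\delta\!\int(-y)^\delta W(y,\cdot)\,dy\Big\|_\ell\le CY^{r+4}t^{-r-1}\|W\|_{\ell+r+1}.\label{eq:taylor}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows by differentiating under the integral. Identity \eqref{eq:div} says that $\partial_{y_i}[W(y,q-y/t)]$ has integral zero, and \eqref{eq:taylor} is Taylor's formula in the second argument of $W$.
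\end{proof}

\begin{lemma}\label{lem:flow}
Let $k\ge1$, and let $V$ be a continuous vector field on $[t_0,\infty)\times\R^6$ with $I(t):=\int_t^\infty\|V(s)\|_k\,ds\le1$. Let $Z_t(z)$ be the limit at infinite time of the integral curve passing through $z$ at time $t$. The maps $Z_t$ are uniformly bi-Lipschitz bijections of $\R^6$, and they are $C^k$ diffeomorphisms if $V$ is $C^k$. The solutions of $\partial_th+V\cdot\nabla h=0$ are the functions $h(t)=h_\infty\circ Z_t$, and
\[
\|h(t)-h_\infty\|_k\le C_k\,I(t)\,\|h_\infty\|_{k+1}.
\]
\end{lemma}

\begin{proof}
Let $Z_{s,t}$ be the flow from time $t$ to time $s$. By Gr\"onwall's inequality, its derivatives of orders $1,\dots,k$ are bounded uniformly in $s,t\ge t_0$. Hence $\|\partial_sZ_{s,t}\|_k\le C_k\|V(s)\|_k$, so $Z_t$ exists and $\|Z_t-\mathrm{id}\|_k\le C_kI(t)$. In particular $Z_s$ is invertible for large $s$, and so is $Z_t=Z_s\circ Z_{s,t}$. Solutions are constant along integral curves, which gives their form. The last estimate follows from
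\[
h_\infty\circ Z_t-h_\infty=(Z_t-\mathrm{id})\cdot\int_0^1\nabla h_\infty\circ\big(\mathrm{id}+\tau(Z_t-\mathrm{id})\big)\,d\tau.\qedhere
\]
\end{proof}

\subsection{Representation of the Fields}

\begin{lemma}\label{lem:field}
There are matrices $\sigma^\alpha_\omega(v)$, smooth in $(\omega,v)$, with the following property. Writing $s=\lambda t$, set
\[
\mcT[H](t,q)=\int_U\av{\kappa_\omega H(s)}_s(q')\,d\mu,\qquad
\mcS[\Phi,g](t,q)=\sum_\alpha\int_U\frac{|u|}{\lambda s}\,\av{\sigma^\alpha_\omega g^\alpha(s)}_s(q')\,\Phi(s,q')\,d\mu .
\]
If the $f^\alpha\in C^1$ satisfy \eqref{eq:supp} and solve the Vlasov equations in a given continuous field $F$, then their advanced field solves Maxwell's equations, and its rescaling is $\mcT[H]+\mcS[\Phi,g]$ with upper signs. For a solution of \eqref{RVM} of either type,
\begin{equation}\label{eq:rep}
\Phi=\mcT[H]+\mcS[\Phi,g]\qquad\text{on $\Omega$, for large $t$}.
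\end{equation}
\end{lemma}

\begin{proof}
This is the computation of \cite{GS2}. By \eqref{eq:supp}, the advanced potentials are integrals over bounded sets, locally uniformly in $(t,x)$. They solve the wave equation with source $(\rho,j)$, and they satisfy the Lorenz gauge condition because $\partial_t\rho+\nabla\cdot j=0$. Their field therefore solves Maxwell's equations. With the upper sign, it equals
\begin{equation}\label{eq:kirch}
\sum_\alpha e_\alpha\iint\big(-\nabla_xf^\alpha-v\,\partial_tf^\alpha,\ \nabla_xf^\alpha\times v\big)(t\pm|z|,x+z,p)\,\frac{dp\,dz}{|z|}.
\end{equation}
For type (R), apply Kirchhoff's formula to $\Box F=(-\nabla\rho-\partial_tj,\nabla\times j)$. If $|x|\le\gamma t$ and $t$ is large, the data do not contribute, so $F$ is given by \eqref{eq:kirch} with the lower sign and $|z|\le t$. By \eqref{eq:supp}, the integrand vanishes unless $(1+\gamma_0)|z|\le(\gamma+\gamma_0)t+L$. For large $t$ this confines $z/t$ to a compact subset of $U$.

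Let $\omega=z/|z|$, $T=\nabla_x\pm\omega\partial_t$, and $S=\partial_t+v\cdot\nabla_x$. Since $S-v\cdot T=(1\mp v\cdot\omega)\partial_t$, the bracket in \eqref{eq:kirch} equals
\[
(-Tf,\ Tf\times v)+\frac{(\pm\omega-v,\ \mp\omega\times v)}{1\mp v\cdot\omega}\,(Sf-v\cdot Tf).
\]
Here $Tf=\nabla_z[f(t\pm|z|,x+z,p)]$ and $Sf=-\nabla_p\cdot(Kf)$. Integrating by parts in $z$ turns the $T$ terms into $\kappa_\omega(v)f/|z|^2$. Integrating by parts in $p$ turns the $S$ term into a smooth matrix function of $(\omega,v)$ applied to $Ff/|z|$. Finally, substitute $z=tu$, so that $(t\pm|z|,x+z)=(s,sq')$, and rewrite the momentum integrals as in \eqref{eq:J}.
\end{proof}

For both types, $\mu(U)$ is finite, and $\lambda^{-1}$ and $|u|/\lambda$ are bounded on $U$. In particular $s\ge ct$ for some $c>0$. Differentiating under the integral gives, for any family of functions $W_u$ on $\R^3$,
\begin{equation}\label{eq:cone}
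\Big\|\int_UW_u(q')\,d\mu\Big\|_\ell\le C_\ell\sup_{u\in U}\|W_u\|_\ell .
\end{equation}
This is the only field estimate needed for Theorem \ref{T1}.

\begin{remark}
For $|q|<1$, the profile $\Phi_0(q)$ is the same for both signs, so $K^\alpha_{0,\infty}$ is the limiting force of the Cauchy theory. Indeed, $q'-q=|u|(\omega\mp q')$ and $dq'=\lambda^{-3}(1\mp\omega\cdot q')\,du$, which in either case gives
\[
\Phi_0(q)=\int\frac{(1-|q'|^2)\,(q-q',\ q'\times q)}{(|q-q'|^2-|q\times q'|^2)^{3/2}}\,\mcA_{0,\infty}(q')\,dq' .
\]
\end{remark}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{sec:proofs}

\subsection{The Induction}

\begin{lemma}\label{lem:decay}
Let $1\le m<k$ and $0<\theta\le1$. Consider a solution of type (A) or (R) such that
\begin{equation}\label{eq:hyp}
\begin{gathered}
g(t)\text{ is supported in a fixed compact set and converges uniformly to }g_\infty,\\
\|g(t)\|_k\lesssim1,\qquad\|\Phi(t)\|_k\lesssim t^{-\theta}.
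\end{gathered}
\end{equation}
If $\mcA_{\delta,\infty}\equiv0$ for $|\delta|<m$, then
\begin{gather}
\|t^mJ(t)-J_m\|_{k-m-1}+\|t^m\Phi(t)-\Phi_m\|_{k-m-1}\lesssim t^{-1},\label{eq:c1}\\
\|\Phi(t)\|_\ell\lesssim t^{-\min\{m,\,k-\ell\}}\qquad(\ell\le k),\label{eq:c2}\\
\|\nabla_y^i\nabla_v^\ell(g(t)-g_\infty)\|_0\lesssim t^{-\min\{m,\,k-\ell\}}\qquad(i+\ell<k).\label{eq:c3}
\end{gather}
\end{lemma}

\begin{proof}
Write \eqref{eq:g} at time $s$ as
\[
\partial_sg=s^{-1}\nabla_y\cdot(Xg)-s^{-2}G,\qquad G=X\cdot\nabla_vg+s(\nabla_y\cdot X)g .
\]
Each $y$-derivative of $X$ carries a factor $s^{-1}$, so $\|Xg\|_{\ell+1}+\|G\|_\ell\lesssim\|\Phi(s)\|_{\ell+1}$ for $\ell<k$. Multiply by a smooth function of $v$, apply $\av{\cdot}_t$ with $t\le s$ fixed, and use \eqref{eq:div} on the first term. Integrating over $s\ge t$ and summing over species, we obtain for every smooth $\eta(v)$
\begin{equation}\label{eq:gain}
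\big\|\av{\eta\,(H(t)-H_\infty)}_t\big\|_\ell\lesssim\frac1t\int_t^\infty\|\Phi(s)\|_{\ell+1}\,\frac{ds}s\qquad(\ell<k).
\end{equation}

Now suppose that, for some $0\le r\le m$,
\begin{equation}\label{eq:IH}
\|\Phi(t)\|_{k-r}\lesssim t^{-\max\{r,\theta\}} .
\end{equation}
This holds for $r=0$. Combine \eqref{eq:gain} with \eqref{eq:taylor} for $W=\eta H_\infty\in W^{k,\infty}$. The moments of order less than $r$ vanish, so
\[
\big\|\av{\eta H(t)}_t-t^{-r}P_r[\eta]\big\|_{k-r-1}\lesssim t^{-r-1}.
\]
Use this with $\eta=(1,v)$ in \eqref{eq:J}, and with $\eta=\kappa_\omega$, uniformly in $\omega$, in \eqref{eq:rep}. The term $\mcS$ contains the factor $s^{-1}\Phi(s)$, so it is $O(t^{-r-1})$ by \eqref{eq:IH}. Hence \eqref{eq:cone} gives
\[
\|J(t)-t^{-r}J_r\|_{k-r-1}+\|\Phi(t)-t^{-r}\Phi_r\|_{k-r-1}\lesssim t^{-r-1}.
\]
If $r<m$, then $\Phi_r\equiv0$, and we have \eqref{eq:IH} for $r+1$. Thus \eqref{eq:IH} holds for all $r\le m$, which gives \eqref{eq:c2}. The last display with $r=m$ is \eqref{eq:c1}.

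Finally, for $i+\ell<k$, equation \eqref{eq:g} and estimate \eqref{eq:c2} give
\[
|\nabla_y^i\nabla_v^\ell\partial_tg|\lesssim t^{-1}\sum_{i'\le i}t^{-i'}\|\Phi(t)\|_{i'+\ell}\lesssim t^{-1-\min\{m,\,k-\ell\}}.
\]
Integration in time proves \eqref{eq:c3}.
\end{proof}

\subsection{The Cauchy Problem}
The next lemma is proved in Section \ref{sec:deriv}.

\begin{lemma}\label{lem:reg}
A solution as in Theorem \ref{T2} satisfies \eqref{eq:hyp} for some $\theta>0$, and $g_\infty\in C_c^k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{lem:reg} and \eqref{eq:vanish}, Lemma \ref{lem:decay} applies with $m=n+1$. Let $f^\alpha_\infty(x,p)=g^\alpha_\infty(x,v_\alpha(p))$. Since $\nabla_x^\ell F=t^{-2-\ell}\nabla_q^\ell\Phi$, the estimates \eqref{eq:c1}--\eqref{eq:c3} are the assertions of the theorem.
\end{proof}

\subsection{Solutions with Prescribed Limits}\label{sec:construct}
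Let $\nu(t)=t^{-1}\ln^2t$. For $t\ge e^2$, this function decreases and $\int_t^\infty\nu(s)\,ds/s\le3\nu(t)$.

\begin{lemma}\label{lem:exist}
Let $k\ge2$ and $0\le\varphi^\alpha\in C_c^\infty(\Gamma_1\times\Gamma_{1/4})$. Put $g^\alpha_\infty=\epsilon\varphi^\alpha$, define $J_0$ and $\Phi_0$ by \eqref{eq:profiles} with upper signs, and let $b_\alpha(q)=a_\alpha(q)\Phi_0(q)$. There is $t_0$ such that, for all small $\epsilon>0$, \eqref{RVM} has a $C^{k-1}$ solution of type (A) on $t\ge t_0$ with the following properties. Each $f^\alpha$ is nonnegative and supported in $|x|\le t/2$, and
\begin{gather}
\|J(t)-J_0\|_k+\|\Phi(t)-\Phi_0\|_k\le C\epsilon\,\nu(t),\label{eq:e1}\\
\sup_{x,v}|g^\alpha(t,x-b_\alpha(v)\ln t,v)-g^\alpha_\infty(x,v)|\le C\epsilon\,\nu(t).\label{eq:e2}
\end{gather}
If $\mcA_{0,\infty}\equiv0$, the solution also satisfies \eqref{eq:hyp} with $\theta=1/2$.
\end{lemma}

\begin{proof}
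Take $\gamma_0=3/4$. Constants in this proof do not depend on $\epsilon\le1$ or on $t_0\ge e^2$. By \eqref{eq:cone}, $\Phi_0$ and $b$ are $O(\epsilon)$ in every norm $\|\cdot\|_\ell$. Let $\mcX$ be the set of continuous $\Phi:[t_0,\infty)\times\R^3\to\R^6$ such that $\|\Phi(t)-\Phi_0\|_k\le\nu(t)$ for all $t$. Bounds in $W^{k,\infty}$ survive uniform limits, so $\mcX$ is complete for the distance
\[
d(\Phi,\tilde\Phi)=\sup_{t\ge t_0}\nu(t)^{-1}\|\Phi(t)-\tilde\Phi(t)\|_0 .
\]

\textbf{Step 1:} The Vlasov equation in a field $\Phi\in\mcX$.

For each species, use the coordinates $q=x/t$ and $w=x-tv+b(q)\ln t$, which do not depend on $\Phi$. Thus
\[
y=w-b(q)\ln t,\qquad v=q-y/t,
\]
and we write $h(t,w,q)=g(t,y,v)$. The characteristic equations $\dot x=v$, $\dot v=t^{-2}a(v)\Phi(t,q)$ become
\[
\dot w=\frac{a(q)\Phi_0(q)-a(v)\Phi(t,q)}t-\frac{\ln t}{t^2}\,(y\cdot\nabla)b(q),\qquad\dot q=-\frac y{t^2}.
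\]
Let $V$ be this vector field multiplied by a fixed function in $C_c^\infty(\R^6)$ that equals one on $\Gamma_2\times\Gamma_{1/2}$. On the support of the cutoff we have $y=O(\ln t)$, $a(v)-a(q)=O(t^{-1}\ln t)$, and $\Phi-\Phi_0=O(\nu)$, together with their $(w,q)$-derivatives up to order $k$. Hence $\|V(t)\|_k\le C\nu(t)/t$.

Fix $t_0$ so large that $\int_{t_0}^\infty\|V\|_k\,dt\le1/4$, and that $|v|\le3/4$ on $\Gamma_2\times\Gamma_{1/2}$ for $t\ge t_0$. Lemma \ref{lem:flow} gives a solution $h(t)=g_\infty\circ Z_t\ge0$ of $\partial_th+V\cdot\nabla h=0$ with
\begin{equation}\label{eq:h}
\|h(t)-g_\infty\|_k\le C\epsilon\,\nu(t).
\end{equation}
Characteristics move by at most $1/4$, so $h(t)$ is supported in $\Gamma_2\times\Gamma_{1/2}$, where no cutoff is active. It therefore defines a $C^1$ solution $f$ of the Vlasov equation, supported in $|x|\le t/2$, $|v|\le3/4$.

If $\tilde h$ corresponds to $\tilde\Phi\in\mcX$, then $h-\tilde h$ vanishes at $t=\infty$ and $(\partial_t+V\cdot\nabla)(h-\tilde h)=(\tilde V-V)\cdot\nabla\tilde h$. Hence
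\begin{equation}\label{eq:hdiff}
\|h(t)-\tilde h(t)\|_0\le C\epsilon\int_t^\infty\|\Phi(s)-\tilde\Phi(s)\|_0\,\frac{ds}s\le C\epsilon\,\nu(t)\,d(\Phi,\tilde\Phi).
\end{equation}

\textbf{Step 2:} The contraction.

For fixed $q$, the map $y\mapsto w$ is a translation, so $\av{\eta g(t)}_t(q)=\int\eta(v)h(t,w,q)\,dw$ for smooth $\eta$. As in Step 1, $\eta(v)-\eta(q)=O(t^{-1}\ln t)$. Thus \eqref{eq:h} gives
\begin{equation}\label{eq:avh}
\Big\|\av{\eta g(t)}_t-\eta\int g_\infty(w,\cdot)\,dw\Big\|_k\le C\epsilon\,\nu(t).
\end{equation}
Let $\mcN\Phi=\mcT[H]+\mcS[\Phi,g]$, which is continuous by dominated convergence. In these integrals $s\ge t$, so $s^{-1}\le\nu(s)\le\nu(t)$. Inserting \eqref{eq:avh} and \eqref{eq:hdiff} into \eqref{eq:cone}, we find
\[
\|\mcN\Phi(t)-\Phi_0\|_k\le C\epsilon\,\nu(t),\qquad d(\mcN\Phi,\mcN\tilde\Phi)\le C\epsilon\,d(\Phi,\tilde\Phi).
\]
For small $\epsilon$, the map $\mcN$ has a fixed point in $\mcX$. By Lemma \ref{lem:field} this is a solution of \eqref{RVM} of type (A), and \eqref{eq:e1} follows from the last two displays. The spatial and momentum derivatives of $f$ and $F$ up to order $k-1$ are continuous, by interpolation. The equations express time derivatives in terms of these, so the solution is $C^{k-1}$.

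\textbf{Step 3:} Scattering.

We have $g(t,x-b(v)\ln t,v)=h(t,w,q)$, where
\[
y=x-b(v)\ln t,\qquad q=v+y/t,\qquad w=x+\big(b(q)-b(v)\big)\ln t .
\]
If $|x|\le2$ or $|w|\le2$, then $|y|\le C\ln t$, so $|(w,q)-(x,v)|\le C\nu(t)$ and \eqref{eq:e2} follows from \eqref{eq:h}. Otherwise both terms in \eqref{eq:e2} vanish. If $\mcA_{0,\infty}\equiv0$, then $\Phi_0$ and $b$ vanish and $g(t,y,v)=h(t,y,v+y/t)$. In that case \eqref{eq:hyp} follows from \eqref{eq:e1}--\eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1:} Choice of the limit.

Take $\chi\in C_c^\infty(\Gamma_1)$ with $\int\chi=1$, and a nonzero odd function $\psi\in C_c^\infty(\Gamma_{1/4})$. As both signs of charge occur, there are $c_\alpha>0$ with $\sum_\alpha c_\alpha e_\alpha=0$. Set
\[
\varphi^\alpha(y,v)=m_\alpha^{-3}(1-|v|^2)^{5/2}\Big(c_\alpha\Theta(y,v)+\frac{e_\alpha}{\sum_\beta e_\beta^2}\,\partial_1^m\chi(y)\,\psi(v)\Big),
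\]
where $0\le\Theta\in C_c^\infty(\Gamma_1\times\Gamma_{1/4})$ is so large on $\operatorname{supp}\chi\times\operatorname{supp}\psi$ that every $\varphi^\alpha$ is nonnegative and nonzero. Then $H_\infty=\epsilon\,\partial_1^m\chi(y)\psi(v)$. Integration by parts shows that, for $|\delta|\le m$, the moment $\mcA_{\delta,\infty}$ vanishes unless $\delta=(m,0,0)$, in which case it equals $\epsilon\,m!\,\psi$. Therefore
\[
\rho_{m,\infty}=4\pi\epsilon\,\partial_1^m\psi,\qquad j_{m,\infty}=4\pi\epsilon\,\partial_1^m(q\psi),\qquad\nabla\times j_{m,\infty}=4\pi\epsilon\,\partial_1^m(\nabla\psi\times q).
\]
Since $\psi$ is not radial, $\nabla\psi\times q\not\equiv0$. No derivative of a nonzero compactly supported function vanishes identically, so
\begin{equation}\label{eq:nonzero}
\nabla^\ell\rho_{m,\infty}\not\equiv0\quad\text{and}\quad\nabla^\ell(\nabla\times j_{m,\infty})\not\equiv0\qquad\text{for all }\ell\ge0 .
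\end{equation}

\textbf{Step 2:} Decay rates.

Apply Lemma \ref{lem:exist} with $k=2m+10$. Each $f^\alpha$ is nontrivial by \eqref{eq:e2}. Letting $t\to\infty$ in \eqref{eq:e1} gives $\mcM_{\rm net}=\iint H_\infty\,dy\,dv=0$. By \eqref{eq:e1} if $m=0$, and by Lemma \ref{lem:decay} if $m\ge1$,
\begin{equation}\label{eq:conv}
t^mJ(t)\to J_m\quad\text{and}\quad t^m\Phi(t)\to\Phi_m\qquad\text{in }W^{m+1,\infty}(\R^3).
\end{equation}
Consequently $t^{-m-2}\Phi_m(x/t)$ is the locally uniform limit of $\Lambda^{m+2}F(\Lambda t,\Lambda x)$ as $\Lambda\to\infty$. It therefore solves Maxwell's equations, in the sense of distributions, with sources $t^{-m-3}J_m(x/t)$. From $\nabla\cdot E=\rho$, $\Box B=\nabla\times j$, and \eqref{eq:nonzero}, we conclude that $\nabla^\ell E_{m,\infty}\not\equiv0$ and $\nabla^\ell B_{m,\infty}\not\equiv0$ for every $\ell$. Now \eqref{eq:conv} gives both the upper and the lower bounds in \eqref{eq:rates}.

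\textbf{Step 3:} Translation in time.

Replace $(f^\alpha,F)(t)$ by $(f^\alpha,F)(t+t_0)$. This solution is defined for $t\ge0$ and still satisfies \eqref{eq:rates}. With $v=v_\alpha(p)$, let $f^\alpha_\infty(x,p)=g^\alpha_\infty(x-t_0v,v)$, and note that $b_\alpha(v)=\mathbb{A}_\alpha(p)K^\alpha_{0,\infty}(p)$ on the support of $f^\alpha$. The new distribution, evaluated at $(t,x+tv-b(v)\ln t,p)$, equals
\[
g\big(t+t_0,\ x-t_0v-b(v)\ln t,\ v\big).
\]
For $m=0$, the scattering estimate follows from \eqref{eq:e2}, because $\ln(t+t_0)-\ln t=O(t^{-1})$. For $m\ge1$ we have $b\equiv0$, and it follows from \eqref{eq:c3}.
\end{proof}

\section{Derivatives of the translated distributions}\label{sec:deriv}

It remains to prove Lemma \ref{lem:reg}. In terms of $R(t)=\av{H(t)}_t$, the continuity equation $\partial_t\rho+\nabla\cdot j=0$ reads
\begin{equation}\label{eq:cont}
\partial_tR=t^{-2}\,\nabla\cdot\av{yH(t)}_t .
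\end{equation}
This identity also holds for any time-independent $H$, which corresponds to free transport. We first show that $\mcT$ gains almost one derivative. This is a version of the logarithmic gradient estimate of \cite{GS2}.

\begin{lemma}\label{lem:log}
Let $\ell\ge1$ and $I_t=\{\lambda t:u\in U\}$. Suppose that $H\in C^\ell$ satisfies \eqref{eq:cont} and that, for $s\in I_t$, $H(s)$ is supported in $|y|\le Y$, $|v|\le\gamma_0$, where $1\le Y\lesssim\ln t$. Then, for either sign,
\[
\|\mcT[H](t)\|_\ell\lesssim\sup_{s\in I_t}\Big(\ln(t)\,\|R(s)\|_{\ell-1}+t^{-1}Y^4\|H(s)\|_\ell\Big).
\]
\end{lemma}

\begin{proof}
We have $\|\av{\kappa_\omega H}_s-\kappa_\omega R\|_\ell\lesssim s^{-1}Y^4\|H\|_\ell$, so it suffices to estimate $\int_U\kappa_\omega(q')R(s,q')\,d\mu$. When this is differentiated, the terms with fewer than $\ell$ derivatives on $R$ are bounded by $C\sup_s\|R(s)\|_{\ell-1}$. The others have the form
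\[
\int_U\lambda^{-\ell}\kappa_\omega(q')\,(\partial_iW)(s,q')\,d\mu,
\]
where $W$ is a derivative of $R$ of order $\ell-1$. The region $|u|<1/t$ contributes at most $Ct^{-1}\sup_s\|R(s)\|_\ell$. Elsewhere we use the chain rule
\[
\lambda\nabla_u\big[W(s,q')\big]=(\mathrm{Id}\mp\omega\otimes q')\nabla W\pm\omega\,s\,\partial_sW .
\]
On the support of $W$ we have $|q'|\le\gamma_0+Y/s$. Hence the determinant $1\mp\omega\cdot q'$ is bounded below, and $u$ stays in a compact subset of $U$. Solve for $\nabla W$. The term containing $s\,\partial_sW$ is $O(t^{-1}Y^4\|H\|_\ell)$ by \eqref{eq:cont}. In the other term, integrate by parts in $u$. Including the boundary term at $|u|=1/t$, the result is at most
\[
C\Big(1+\int_{U\cap\{|u|>1/t\}}\frac{du}{|u|^3\lambda^3}\Big)\sup_s\|W(s)\|_0\lesssim\ln(t)\sup_s\|R(s)\|_{\ell-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
By \eqref{eq:GS}, $\|\Phi\|_0\lesssim1$ and $\|\Phi\|_1\lesssim\ln t$. By \eqref{eq:supp}, $v+y/t\in\Omega$ on the support of $g$ for large $t$.

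\textbf{Step 1:} Crude bounds (compare \cite{Breton,PB}).

Along the characteristics of \eqref{eq:g} in the support of $g$ we have $|\dot y|\lesssim t^{-1}$, so $|y|\lesssim\ln t$. Since $t|\nabla_yX|+|\nabla_vX|\lesssim\ln t$, differentiating \eqref{eq:g} gives, along these curves,
\[
t\Big|\frac d{dt}\nabla_yg\Big|+\Big|\frac d{dt}\nabla_vg\Big|\lesssim\frac{\ln t}t\big(|\nabla_yg|+t^{-1}|\nabla_vg|\big).
\]
Thus $Q=|\nabla_yg|+t^{-1/4}|\nabla_vg|$ satisfies $\dot Q\lesssim t^{-5/4}\ln(t)\,Q$. It is therefore bounded, and $\|g\|_1\lesssim t^{1/4}$. Now \eqref{eq:cont} gives $\|\partial_tR\|_0\lesssim t^{-3/2}$, while \eqref{eq:taylor} with $r=0$ and \eqref{eq:vanish} with $\delta=0$ give $R\to0$ pointwise. Hence $\|R\|_0\lesssim t^{-1/2}$.

\textbf{Step 2:} Field estimate.

For $1\le\ell\le k$, let $M_\ell(t)=1+\sup_{1\le s\le t}\big(\|g(s)\|_\ell+\|\Phi(s)\|_\ell\big)$. The standard interpolation and product inequalities give
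\begin{gather*}
\|R\|_{\ell-1}\lesssim\|R\|_0^{1/\ell}\|R\|_\ell^{1-1/\ell}\lesssim t^{-1/(2\ell)}\ln^3(t)\,M_\ell,\\
\|\av{\sigma_\omega g}_t\,\Phi\|_\ell\lesssim\ln^3(t)\big(\|g\|_\ell\|\Phi\|_0+\|g\|_0\|\Phi\|_\ell\big)\lesssim\ln^3(t)\,M_\ell .
\end{gather*}
In \eqref{eq:rep} we now have $ct\le s\le t$. Applying Lemma \ref{lem:log} to $\mcT$ and \eqref{eq:cone} to $\mcS$, we obtain
\begin{equation}\label{eq:small}
\|\Phi(t)\|_\ell\lesssim t^{-1/(3\ell)}M_\ell(t).
\end{equation}

\textbf{Step 3:} Uniform bounds.

As $M_1\lesssim t^{1/4}$, \eqref{eq:small} gives $\|\Phi\|_1\lesssim t^{-1/12}$. Then $\dot y$ is integrable, so the support of $g(t)$ lies in a fixed compact set. Let $V$ be the vector field of \eqref{eq:g} multiplied by a function in $C_c^\infty(\R^3\times\Gamma_\gamma)$ that equals one on this set. Then $\|V\|_\ell\lesssim t^{-1}\|\Phi\|_\ell$, and Lemma \ref{lem:flow}, with one derivative and $t_0$ large, yields $\|g\|_1\lesssim1$.

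Next, differentiate $\partial_tg+V\cdot\nabla g=0$ up to $k$ times, interpolate the intermediate products, and integrate along characteristics. With $\theta=1/(12k)$, this gives
\[
\|g(t)\|_k\lesssim1+\int_{t_0}^t\big(\|V\|_1\|g\|_k+\|V\|_k\|g\|_1\big)\,ds\lesssim1+\int_{t_0}^ts^{-1-\theta}M_k(s)\,ds .
\]
By \eqref{eq:small} we also have $\|\Phi(t)\|_k\le C+\frac12M_k(t)$. Hence $M_k(t)\lesssim1+\int_{t_0}^ts^{-1-\theta}M_k(s)\,ds$, and $M_k$ is bounded by Gr\"onwall's inequality. Now \eqref{eq:small} gives $\|\Phi\|_k\lesssim t^{-\theta}$, so $\|V\|_k$ is integrable. By Lemma \ref{lem:flow}, $g(t)=g_\infty\circ Z_t$ for large $t$, where the $Z_t$ are $C^k$ diffeomorphisms tending to the identity. Thus $g_\infty\in C_c^k$ and $g(t)\to g_\infty$ uniformly.
\end{proof}

\appendix
\section{The two corrected exponents}

\begin{lemma}\label{lem:no}
Let $m\ge2$. Suppose that a solution of \eqref{RVM} with $f^\alpha\in C^{m+9}$ satisfies
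\[
\|F\|_\infty\lesssim t^{-m-2},\qquad\|j\|_\infty+\|\nabla_xF\|_\infty+\|\nabla_x^2F\|_\infty\lesssim t^{-m-3},
\]
and that $f^\alpha(t,x+v_\alpha(p)t,p)$ converges uniformly to $f^\alpha_\infty\in C_c^{m+9}$. Then $\|\nabla_x^2F\|_\infty\lesssim t^{-m-4}\ln t$.
\end{lemma}

\begin{proof}
Along all characteristics, $|\dot y|+|\dot p|\lesssim t^{-m-1}$. Hence for large $t$ the support of $g(t)$ is close to that of $g_\infty$, and \eqref{eq:supp} holds. Apply Kirchhoff's formula backward from a time $t_1$. The data term is $O(\|F(t_1)\|_\infty+t_1\|\nabla_{t,x}F(t_1)\|_\infty)$, which tends to zero as $t_1\to\infty$. The solution is therefore of type (A).

By assumption, $\|\Phi\|_1+t^{-1}\|\Phi\|_2\lesssim t^{-m}$. After a cutoff, Lemma \ref{lem:flow} gives $\|g-g_\infty\|_1+t^{-1}\|g-g_\infty\|_2\lesssim t^{-m}$. Apply Lemma \ref{lem:log} to $\mcT[H-H_\infty]$, the expansion \eqref{eq:taylor} to $\mcT[H_\infty]$, and \eqref{eq:cone} to $\mcS$. This yields
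\[
\Big\|\Phi(t)-\sum_{r<m}t^{-r}\Phi_r\Big\|_2\lesssim t^{-m}\ln t .
\]
Since $\|\Phi\|_0\lesssim t^{-m}$, every $\Phi_r$ in the sum vanishes, and the claim follows.
\end{proof}

\begin{remark}\label{rem:sharp}
In Theorem \ref{T2}, put $m=n+1$ and suppose that $\nabla_y(g^\alpha-g^\alpha_\infty)=O(t^{-m-1})$ for all $\alpha$. By compact support, $g^\alpha-g^\alpha_\infty$ obeys the same bound. On the other hand, \eqref{eq:g} and \eqref{eq:c1} give
\[
t^m(g^\alpha_\infty-g^\alpha(t))\to m^{-1}a_\alpha(v)\Phi_m(v)\cdot\nabla_yg^\alpha_\infty .
\]
This limit must vanish. As $g^\alpha_\infty$ has compact support, it follows that $E_{m,\infty}+q\times B_{m,\infty}=0$ on the open set $O$ of all $q$ such that $e_\alpha g^\alpha_\infty(\cdot,q)\not\equiv0$ for some $\alpha$. Maxwell's equations for $t^{-m-2}\Phi_m(x/t)$ imply
\[
\nabla\times(E_{m,\infty}+q\times B_{m,\infty})=mB_{m,\infty}.
\]
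Thus $\Phi_m$ vanishes on $O$, and so does its source $J_m$. Since $J_m$ is continuous and supported in $\overline O$, we conclude that $J_m\equiv0$.
\end{remark}

\end{document}
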